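\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\subset^{\mathrm{opt}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}

\title[Short proofs of mean inequalities for symmetrizations]{Short proofs of the tightened and reversed mean inequalities for symmetrizations of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenberg, von Dichter, and Gonz\'alez Merino compared the minimum, harmonic mean, arithmetic mean, and maximum of a convex body $C$ and its reflection $-C$. They found the best factors that reverse Firey's inclusions between these sets, and they proved that in even dimensions the inclusions can be tightened when $C$ is close to a simplex. We give short, self-contained proofs of both theorems. The second is reduced to counting signs of coordinates in one circumscribed simplex. This needs no Banach--Mazur estimate and improves both the constants and the range. The same coordinates show that the asymmetry threshold of means is $n-2+\varphi$ in every even dimension $n$, where $\varphi$ is the golden ratio.
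\end{abstract}

\maketitle

\section{Introduction and Notation}

The minimum, harmonic mean, arithmetic mean, and maximum of two positive numbers increase in the order listed. Firey \cite{F} discovered that this survives for convex sets if polarity takes the place of inversion. Let $n\ge2$, let $\K^n$ be the family of compact convex subsets of $\R^n$ with nonempty interior, and let $C^\circ=\{a: a^Tx\le1\text{ for all }x\in C\}$ be the \emph{polar} of $C$.

\begin{proposition}\label{prop:firey}
If $K,C\in\K^n$ and $0\in\inter(K\cap C)$, then
\begin{equation}\label{eq:firey}
K\cap C\subset\Big(\frac{K^\circ+C^\circ}2\Big)^\circ\subset\frac{K+C}2\subset\conv(K\cup C).
\end{equation}
\end{proposition}

An inclusion $K\subset C$ is \emph{optimal}, written $K\opt C$, if no translate of $\rho C$ with $0\le\rho<1$ contains $K$. Brandenberg, von Dichter, and Gonz\'alez Merino \cite{BDG} studied \eqref{eq:firey} from this point of view. Our aim is to give simpler proofs of their principal results, which we now recall.

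\begin{thm}[{\cite[Theorem 1.2]{BDG}}]\label{thm:equiv}
The middle inclusion in \eqref{eq:firey} is optimal if and only if $K\cap C\opt\conv(K\cup C)$.
\end{thm}

For $K=-C$ the four means are the symmetrizations
\[
C_{\min}=C\cap(-C),\quad C_H=\Big(\frac{C^\circ-C^\circ}2\Big)^\circ,\quad C_A=\frac{C-C}2,\quad C_{\max}=\conv(C\cup(-C)).
\]
The \emph{Minkowski asymmetry} $s(C)$ is the least $\rho>0$ for which a translate of $\rho C$ contains $-C$. It lies in $[1,n]$ and equals $n$ exactly for simplices \cite{Gr}. We call $C$ \emph{Minkowski centered} if $-C\subset s(C)C$, which forces $0\in\inter(C)$. The first of the two main theorems of \cite{BDG} reverses \eqref{eq:firey}.

\begin{thm}[{\cite[Theorem 1.3]{BDG}}]\label{thm:reverse}
Let $C\in\K^n$ be Minkowski centered and $s=s(C)$. Then
\begin{enumerate}[(i)]
\item $C_{\max}\opt s\,C_{\min}$,
\item $C_{\max}\opt\frac{2s}{s+1}C_A$,
\item $C_H\opt\frac{2s}{s+1}C_{\min}$,
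\item $C_A\opt\frac{s+1}2C_{\min}$,
\item $C_{\max}\opt\frac{s+1}2C_H$,
\item $C_A\subset\frac{s+1}2C_H$, and for each $s\in[1,n]$ this is optimal for some such $C$.
\end{enumerate}
\end{thm}

The second, and harder, theorem tightens \eqref{eq:firey} near the simplex. Put
\begin{gather*}
\eps=n-s,\qquad E=\eps\,(n+s(n+1)),\\
\psi=\frac{(1+\eps)(s+1)}{1-E}-n,\qquad \mu=\frac{n+1}{s+1}\cdot\frac{1-E}{1-n\eps},
\end{gather*}
and let $\gamma_2$ be the positive root of the quadratic
\begin{align*}
Q(s)&=(n^2+n+1)(1-E)-n(1+\eps)(s+1)\\
&=(n^3+2n^2+3n+1)s^2-(n^4+n^3+2n^2)s-(n^4+n^3+n^2-1).
\end{align*}
Since $Q(0)<0$ and $Q(n)=1$, we have $\gamma_2<n$.

\begin{thm}[{\cite[Theorem 1.5]{BDG}}]\label{thm:stab}
Let $n$ be even and let $C\in\K^n$ be Minkowski centered with $s=s(C)\ge\gamma_2$. Then
\[
\text{(i)}\quad C_{\min}\subset\psi\,\frac n{n+1}\,C_{\max},\qquad\qquad
\text{(ii)}\quad C_H\subset\mu\psi\,\frac{n(n+2)}{(n+1)^2}\,C_A .
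\]
\end{thm}

In \cite{BDG}, Part (ii) is claimed only above a larger threshold $\gamma_3$. Also, $\psi$ is displayed there with denominator $1-nE$, although the proof there leads to $1-E$. We have stated the stronger version and will check that it implies the displayed one.

The proof in \cite{BDG} has three stages. It places $C$ between two homothetic simplices by Schneider's Banach--Mazur stability theorem \cite{Sch}, locates the origin relative to both, and computes vertices and facets of the symmetrizations of a regular simplex. Schneider's theorem was recently improved by Bakaev and Yehudayoff \cite{BY} and by Brandenberg, Gonz\'alez Merino, and Grundbacher \cite{BGG}. Inserting their results would give better constants, but all three stages would remain. We avoid them and prove the following stronger statement directly. Its range is $\eps<1$, whereas $s\ge\gamma_2$ forces $\eps<n^{-4}$.

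\begin{thm}\label{thm:direct}
Let $n$ be even, let $C\in\K^n$ be Minkowski centered with $s=s(C)>n-1$, and put $q=\frac n{s+1}$. Then
\[
C_{\min}\subset\frac q{1-\eps}\,C_A\qquad\text{and}\qquad C_H\subset\frac{q(2-q)}{1-\eps}\,C_A .
\]
\end{thm}

The proof uses the simplex $T\supset C$ cut out by supporting halfspaces at which the asymmetry is attained. This simplex also appears in \cite{BY}, and its inscribed counterpart goes back to Klee \cite{Kl} and B\"or\"oczky \cite{Bo}. In \cite{BY}, a Kadets-type theorem is used to fit a translate of $(1-\eps)T$ into $C$. We only need to compare the \emph{widths} of $T$ and $C$, and two points of $C$ suffice for that. The rest is the remark that an odd number of vertices cannot be split evenly. The same remark underlies the discrete Gr\"uss inequality of Biernacki, Pidek, and Ryll-Nardzewski \cite{BPR}.

Our last result is not needed for the theorems above. Define $\alpha(C)$ by $C_{\min}\opt\alpha(C)C_{\max}$. The \emph{asymmetry threshold of means} $\gamma(n)$ is the supremum of $s(C)$ over Minkowski centered $C\in\K^n$ with $\alpha(C)=1$. It is known that $\gamma(2)=\varphi=\frac{1+\sqrt5}2$ \cite{BDG0}. For even $n$, \cite[Theorem 1.6]{BDG} gives $\gamma_1\le\gamma(n)\le\gamma_2$, where $\gamma_1=\frac12\big(n-1+\sqrt{(n-1)^2+4}\big)$.

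\begin{thm}\label{thm:sharp}
Let $n$ be even and $s\in[1,n]$. The maximum of $\alpha(C)$ over all Minkowski centered $C\in\K^n$ with $s(C)=s$ is $1$ if $s\le n-2+\varphi$, and otherwise it is
\[
\frac1{s+1}\Big(n+\frac\eps{1-\eps}\Big)<1 .
\]
In particular, $\gamma_1\le\gamma(n)=n-2+\varphi<\gamma_2$.
\end{thm}

For $n=2$ this is the bound $\min\{1,s/(s^2-1)\}$ of \cite{BDG2}; see \cite{DR} for the planar problem with $C_A$ in place of $C_{\max}$. We have not found the case $n\ge4$ in the literature. The further estimates and examples collected in \cite[Theorem 1.7]{BDG} are not treated here.

We write $h_C(a)=\max_{x\in C}a^Tx$ for the \emph{support function} and, if $0\in\inter(C)$, $\|x\|_C=h_{C^\circ}(x)=\inf\{\rho>0:x\in\rho C\}$ for the \emph{gauge} of $C$. Thus the gauges of the first two sets in \eqref{eq:firey} are the maximum and the average of $\|\cdot\|_K$ and $\|\cdot\|_C$. The support functions of the last two are the average and the maximum of $h_K$ and $h_C$. If $K$ and $L$ are $0$-symmetric convex bodies, then $K\subset\rho L+t$ implies $K\subset\rho L$, so translations can be ignored for such bodies. In examples we identify $\R^n$ with $V=\{x\in\R^{n+1}:\sum_ix_i=0\}$, and $e^i$ denotes a standard unit vector of $\R^{n+1}$.

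\section{Preliminary lemmas}

We begin with the standard criterion for optimal containment (cf.\ \cite[Theorem 2.3]{BK}) and include its proof.

\begin{proposition}\label{prop:contact}
Let $K,C\in\K^n$ with $K\subset C$ and $0\in\inter(C)$, and let $U=\{u:h_K(u)=h_C(u)=1\}$. Then $K\opt C$ if and only if $0\in\conv(U)$.
\end{proposition}

\begin{proof}
If $K\subset\rho C+t$, then $1\le\rho+t^Tu$ for all $u\in U$, so $0\in\conv(U)$ forces $\rho\ge1$. If $0\notin\conv(U)$, choose $z$ with $z^Tu<0$ on the compact set $U$. On the compact set $\{u:h_C(u)=1,\ z^Tu\ge0\}$ we have $h_K<1$. Hence, for small $\tau>0$, we get $h_K(u)+\tau z^Tu<1$ whenever $h_C(u)=1$. So $K+\tau z\subset\inter(C)$, and the inclusion is not optimal.
\end{proof}

The next lemma contains all the geometry behind Theorem \ref{thm:direct}.

\begin{lemma}\label{lem:simplex}
Let $C\in\K^n$ be Minkowski centered with $s=s(C)>n-1$. Then $C$ lies in an $n$-simplex $T=\conv\{v^0,\dots,v^n\}$ with the following properties, where $\lambda_0,\dots,\lambda_n$ are the barycentric coordinates of $0$ and $\delta_i=1-(s+1)\lambda_i$.
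\begin{enumerate}[(i)]
\item $0<\lambda_i\le\frac1{s+1}$. In particular, $\delta_i\ge0$ and $\sum_i\delta_i=\eps$.
\item $C$ contains a point $x^i\in(1-\delta_i)v^i+\delta_iT$ for every $i$.
\item $(1-\eps)(T-T)\subset C-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:contact} and Carath\'eodory's theorem to $-\frac1sC\opt C$. This gives affinely independent $u^0,\dots,u^k$, points $x^i\in C$, and weights $\lambda_i>0$ with
\[
h_C(u^i)=1,\qquad (u^i)^Tx^i=-s,\qquad \sum_i\lambda_i=1,\qquad\sum_i\lambda_iu^i=0 .
\]
The affine functions $b_i(x)=\lambda_i(1-(u^i)^Tx)$ add up to $1$ and are nonnegative on $C$. Therefore
\[
(s+1)\lambda_i=b_i(x^i)\le1 .
\]
Summing gives $s\le k$, so $k=n$ and the $u^i$ span $\R^n$. Hence $(b_0,\dots,b_n)$ maps $\R^n$ bijectively onto the hyperplane of vectors with sum $1$. In other words, the $b_i$ are the barycentric coordinates of a simplex $T\supset C$. Now (i) and (ii) follow from $b_i(0)=\lambda_i$ and $b_i(x^i)=1-\delta_i$.

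For (iii), let $a\ne0$, let $a^Tx$ attain its maximum on $T$ at $v^i$ and its minimum at $v^j$, and put $w=a^T(v^i-v^j)=h_{T-T}(a)$. By (ii), $a^Tx^i\ge a^Tv^i-\delta_iw$ and $a^Tx^j\le a^Tv^j+\delta_jw$. Since $i\ne j$,
\[
h_{C-C}(a)\ge a^T(x^i-x^j)\ge(1-\delta_i-\delta_j)w\ge(1-\eps)w.\qedhere
\]
\end{proof}

In this situation, write the barycentric coordinates of $p\in\R^n$ as $\lambda_i(1+t_i)$. The $t_i$ depend linearly on $p$ and are at least $-1$ on $C$. Thus
\begin{equation}\label{eq:coord}
p=\sum_i\lambda_it_iv^i,\qquad\sum_i\lambda_it_i=0,\qquad-\|p\|_C\le t_i\le\|p\|_{-C}.
\end{equation}

The last lemma is used only to verify examples.

\begin{lemma}\label{lem:box}
Let $s\ge1$, let $\omega\in\R^{n+1}$ have positive entries, and let $B$ be a closed convex $0$-symmetric neighborhood of $0$ in $V$. Suppose that
\[
C=\{x\in B:-\omega_i\le x_i\le s\omega_i\text{ for all }i\}
\]
contains, for each $i$, a point with $x_i=s\omega_i$. Then $C$ is Minkowski centered and $s(C)=s$.
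\end{lemma}

\begin{proof}
Clearly $-\frac1sC\subset C$. If $-C\subset\rho C+t$ with $\rho>0$ and $t\in V$, then $-s\omega_i\ge-\rho\omega_i+t_i$ for all $i$. Summing gives $\rho\ge s$.
\end{proof}

\section{Optimality and stability in Firey's chain}

One inequality gives both Firey's chain and its optimality criterion. As in \cite{BDG}, the criterion comes from the equality case of a mean inequality for numbers.

\begin{proof}[Proof of Proposition \ref{prop:firey} and Theorem \ref{thm:equiv}]
The first and last inclusions in \eqref{eq:firey} hold because an average is at most a maximum. Call the two middle sets $H$ and $A$. We have $u^Tx\le\|x\|_Kh_K(u)$, and likewise for $C$. Hence
\begin{equation}\label{eq:pair}
u^Tx\le\sqrt{\|x\|_K\|x\|_C}\,\sqrt{h_K(u)h_C(u)}\le\|x\|_H\,h_A(u),
\end{equation}
which shows $H\subset A$. If the inclusion between the ends of \eqref{eq:firey} is optimal, then so is $H\subset A$.

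For the converse, let $h_H(u)=h_A(u)=1$ and pick $x\in H$ with $u^Tx=1$. Then \eqref{eq:pair} holds with equality, so $\|x\|_K=\|x\|_C=h_K(u)=h_C(u)=1$. Thus $x\in K\cap C$ and $h_{K\cap C}(u)=h_{\conv(K\cup C)}(u)=1$. Proposition \ref{prop:contact} completes the proof.
\end{proof}

We come to the main argument.

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Take $T$ from Lemma \ref{lem:simplex} and write $p\in\R^n$ as in \eqref{eq:coord}. Put
\[
I=\{i:t_i<0\},\qquad\theta=\sum_{i\in I}\lambda_i,\qquad\sigma=\sum_{i\in I}\lambda_i|t_i|=\sum_{i\notin I}\lambda_it_i .
\]
Splitting the sum for $p$ according to $I$ gives $p\in\sigma T-\sigma T$. By Lemma \ref{lem:simplex}(iii),
\[
p\in\frac{2\sigma}{1-\eps}\,C_A .
\]
It remains to bound $\sigma$. By \eqref{eq:coord},
\[
\sigma\le\theta\,\|p\|_C\qquad\text{and}\qquad\sigma\le(1-\theta)\,\|p\|_{-C}.
\]
Since $n+1$ is odd, $I$ or its complement has at most $n/2$ elements. So Lemma \ref{lem:simplex}(i) yields
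\[
\min\{\theta,1-\theta\}\le\frac n{2(s+1)}=\frac q2<\frac12 .
\]
If $p\in C_{\min}$, both gauges are at most $1$, and therefore $2\sigma\le q$. If $p\in C_H$, their sum is at most $2$, and therefore
\[
2\sigma=2(1-\theta)\sigma+2\theta\sigma\le2\theta(1-\theta)\big(\|p\|_C+\|p\|_{-C}\big)\le4\theta(1-\theta)\le q(2-q).\qedhere
\]
\end{proof}

Theorem \ref{thm:stab} is now a comparison of constants.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We have $Q(s)\ge0$ and $(1+\eps)(s+1)=n+1+\eps s\ge n+1$. Hence
\begin{equation}\label{eq:small}
n\eps\le E\le\frac1{n^2+n+1}.
\end{equation}
In particular $s>n-1$, so Theorem \ref{thm:direct} applies. Put $\kappa=\frac{n+1}{(s+1)(1-\eps)}$. Since $C_A\subset C_{\max}$ and $2-q\le\frac{n+2}{n+1}$, we obtain (i) and (ii) with $\kappa$ in place of both $\psi$ and $\mu\psi$. Finally,
\[
\psi=\frac{1+\eps s+nE}{1-E}\ge\frac1{1-E}\ge\frac1{1-2\eps}\ge\frac1{(1-\frac\eps{n+1})(1-\eps)}=\kappa,
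\]
and $\psi\ge\frac1{1-E}$ also gives $\mu\psi\ge\frac{n+1}{(s+1)(1-n\eps)}\ge\kappa$.
\end{proof}

By \eqref{eq:small} we have $nE<1$. Replacing $1-E$ by $1-nE$ in $\psi$ can therefore only increase $\psi$, so the version displayed in \cite{BDG} follows too. Moreover, $s>n-1$ gives $E\ge n^2\eps$, and thus $\gamma_2>n-n^{-4}$.

\section{Reversing the containments}

The inclusions themselves are elementary, as they are in \cite{BDG}. Their optimality can be read off from the definition of $s(C)$. For Part (vi) we use the body of \cite{BDG}, a simplex intersected with a dilate of its reflection, in coordinates that make a study of its faces unnecessary.

\begin{proof}[Proof of Theorem \ref{thm:reverse}]
Positive numbers $a,b$ with $\frac1s\le\frac ab\le s$ satisfy
\[
\max\{a,b\}\le\frac{2s}{s+1}\cdot\frac{a+b}2\le s\min\{a,b\}.
\]
Since $-C\subset sC$, this applies to the support functions of $C$ and $-C$, and also to their gauges. We obtain, respectively,
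\begin{align*}
-C&\subset C_{\max}\subset\tfrac{2s}{s+1}\,C_A\subset s\,C_{\min}\subset sC,\\
-C&\subset C_{\max}\subset\tfrac{s+1}2\,C_H\subset s\,C_{\min}\subset sC.
\end{align*}
As $-C\opt sC$, every inclusion between two members of either chain is optimal. This proves (i)--(v). The inclusion in (vi) follows from (v) and $C_A\subset C_{\max}$.

Given $s\in[1,n]$, let $C=\{x\in V:-1\le x_i\le s\text{ for all }i\}$. This set contains all coordinate permutations of $(s,-1,\eta,\dots,\eta)$, where $\eta=\frac{1-s}{n-1}\in[-1,0]$. By Lemma \ref{lem:box}, it is Minkowski centered with asymmetry $s$. Let $z=(1,-1,0,\dots,0)$. Then $\|z\|_C=\|z\|_{-C}=1$, so $\|z\|_{C_H}=1$, while
\[
\tfrac{s+1}2\,z=\tfrac12\big((s,-1,\eta,\dots,\eta)-(-1,s,\eta,\dots,\eta)\big)\in C_A .
\]
Hence (vi) is optimal for $C$.
\end{proof}

\section{The best factor in the forward direction}

To prove Theorem \ref{thm:sharp}, we keep track of the individual $\delta_i$ in Lemma \ref{lem:simplex}. The extremal bodies are obtained by cutting a simplex with a slab, as in \cite{BDG0,BDG}. For $n\ge4$ the slab has a different direction from the one used in \cite{BDG}.

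\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $n=2k$, and use the indices $-k,\dots,k$ for vertices and coordinates. For $\eps\in[0,1)$ put
\[
f(\eps)=\frac1{n+1-\eps}\Big(n+\frac\eps{1-\eps}\Big).
\]
Comparing $\eps$ with $(1-\eps)^2$ shows that $f(\eps)<1$ for $\eps<2-\varphi$ and that $f(2-\varphi)=1$.

\smallskip
\emph{Upper bound.} Always $\alpha(C)\le1$, so it suffices to show $\alpha(C)\le f(\eps)$ for $s>n-1$. That is, we must prove $a^Tp\le f(\eps)$ whenever $p\in C_{\min}$ and $|a^Tx|\le1$ on $C$.

Order the vertices of $T$ so that $c_i=a^Tv^i$ is nondecreasing in $i$. Put $M=c_k$, $m=-c_{-k}$, $w=M+m$, and
\[
z_i=(1-\delta_i)c_i,\qquad Z_\pm=\sum_{\pm i>0}z_i,\qquad d_\pm=\sum_{\pm i>0}\delta_i,\qquad\eta=\frac{d_+-d_-}{1-\delta_0}.
\]
Then $|\eta|\le1$ because $\eps<1$, and $z_0=-Z_+-Z_-$ because $\sum_i\lambda_iv^i=0$. Parts (iii) and (ii) of Lemma \ref{lem:simplex} give
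\[
w\le\frac2{1-\eps},\qquad z_i\le1+\delta_im,\qquad-z_i\le1+\delta_iM .
\]
Taking $i=k$ and $i=-k$, we get $M\le1+d_+w$ and $m\le1+d_-w$. Summing over $\pm i>0$ then gives
\[
\pm Z_\pm\le k+d_\pm+d_+d_-w .
\]
In \eqref{eq:coord} we have $|t_i|\le1$, so
\begin{align*}
(s+1)\,a^Tp&=\sum_i(1-\delta_i)t_i(c_i-c_0)\le\sum_i(1-\delta_i)|c_i-c_0|\\
&=Z_+-Z_-+(d_+-d_-)c_0=(1-\eta)Z_+-(1+\eta)Z_-\\
&\le n+d_++d_--\eta(d_+-d_-)+2d_+d_-w\\
&\le n+\eps+\frac{\eps^2}{1-\eps}=n+\frac\eps{1-\eps}.
\end{align*}
The last inequality uses $\eta(d_+-d_-)\ge0$ and $d_++d_-\le\eps$.

\smallskip
\emph{Lower bound.} Put $r=\max\{s,n-2+\varphi\}$ and $\xi=n-r\in[0,2-\varphi]$. We construct $C$ with $s(C)=s$ and $\alpha(C)\ge f(\xi)$. Let $\delta_{\pm k}=\xi/2$ and $\delta_i=0$ otherwise, and define
\[
\omega_i=1-\delta_i,\qquad c_i=\frac{\sgn(i)}{1-2\delta_i}.
\]
Then $\sum_i\omega_i=r+1$ and $c^T\omega=0$. Let
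\[
C=\{x\in V:|c^Tx|\le r+1,\ -\omega_i\le x_i\le s\omega_i\text{ for all }i\}.
\]
The point $g^i=(r+1)\big((1-\delta_i)e^i+\delta_ie^{-i}\big)-\omega$ lies in $V$ and satisfies $c^Tg^i=(r+1)\sgn(i)$. Since $\delta_i\le\frac12$, its $j$-th coordinate lies in $[-\omega_j,r\omega_j]$, and its $i$-th coordinate equals $r\omega_i$. Thus $\frac srg^i\in C$, and Lemma \ref{lem:box} shows that $C$ is Minkowski centered with $s(C)=s$.

The point $p\in V$ with $p_i=\sgn(i)\,\omega_i$ satisfies
\[
c^Tp=n-2+\frac{2-\xi}{1-\xi}=(r+1)f(\xi)\le r+1 .
\]
So $p\in C_{\min}$. Since $h_{C_{\max}}(c)\le r+1$, we conclude that $\alpha(C)\ge f(\xi)$.

\smallskip
It follows that $\gamma(n)=n-2+\varphi$. Finally, $\gamma_1\ge\varphi$ and $\gamma_1=n-1+1/\gamma_1$, so
\[
\gamma_1\le n-1+\frac1\varphi=\gamma(n)<n-n^{-4}<\gamma_2.\qedhere
\]
\end{proof}

\end{document}
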